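\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\x}{{\mathrm x}}
\newcommand{\y}{{\mathrm y}}
\newcommand{\z}{{\mathrm z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hardy's inequality by a single average]{An elementary proof of Hardy's
inequality for functions vanishing on a part of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10, 26D15, 46E35}
\keywords{Hardy's inequality, mixed boundary conditions, Hausdorff content,
Poincar\'e's inequality}

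\begin{abstract}
We derive the Hardy inequality of Egert, Haller-Dintelmann and Rehberg from a
count of disjoint balls, polar coordinates, Tonelli's theorem and H\"older's
inequality. We also show that one of its three hypotheses follows from the
other two.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Hardy's inequality on a domain ties the decay of Sobolev functions at
the boundary to the size of that boundary. Ne\v{c}as \cite{necas} proved it for
Lipschitz domains. Through the work of Ancona \cite{ancona}, Lewis \cite{lewis}
and Wannebo \cite{wannebo} it became clear that a uniform lower bound on the
capacity of the complement is enough, and Lehrb\"ack \cite{lehr08} expressed this
condition by the Hausdorff content of the boundary; see \cite{klv-book} for a
full account. With mixed boundary value problems in mind, Egert,
Haller-Dintelmann and Rehberg \cite{ehr} obtained
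\begin{align*}
 \int_\Omega \left| \frac{u}{\dist_D} \right|^p \; \dd \x \le c
 \int_\Omega |\nabla u|^p \; \dd \x
\end{align*}
for functions that are required to vanish only on an $l$-thick part $D$ of
$\partial\Omega$, where $l>d-p$. They construct a larger domain whose boundary
consists of $D$ and possibly a sphere, and on it they quote the pure Dirichlet
case from \cite{lehr08}.

The analytic difficulty lies in that quoted result, for which we know of three
relatively short proofs. The first one goes through a pointwise inequality
\cite{hajlasz,km}. In the streamlined form of \cite[Sec.~3--4]{lehr14} it
combines telescoping chains of balls, the selection of a good scale at each
boundary point, the $5r$-covering lemma, an auxiliary exponent $q<p$ and the
maximal theorem. The second one is Wannebo's, see \cite[Sec.~5]{klt}. Here
thickness must first be converted into a Poincar\'e inequality on boundary balls.
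This is summed over all scales against a small negative power of the distance,
which is removed afterwards. The third one is recent. Following \cite{cxyyz},
Hara \cite{hara} and Chen, Frank, Xiao, Yang, Yuan and Zhang \cite{cfxyyz} use
nonlinear resolvents, Harnack inequalities and truncation to prove more general
inequalities with capacitary weights. To apply these to thick sets, one has in
addition to compare capacity with Hausdorff content.

The purpose of this note is to prove the main theorem of \cite{ehr}, in full
strength and from first principles, without any of these tools.

Our strategy is to compare $|u(\x)|^p$ with a single average, taken over nearby
points that are closer to $D$ than $\x$ is by a fixed factor $\eps$. Thickness
guarantees that these points fill a fraction of order at least $\eps^{d-l}$ of
a ball (Section~\ref{sec-prelim}). On the other hand, moving closer to $D$ gains
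a factor $\eps^p$ in the Hardy weight. So, after integration in $\x$, the Hardy
integral reappears on the right-hand side with a coefficient $c\,\eps^{p-d+l}$
and can be absorbed. This is carried out in Section~\ref{sec-proof}.

The closest earlier argument concerns fractional inequalities. Comparing a
function with its values many scales closer to the boundary and absorbing is an
idea of Dyda \cite{dyda}. Dyda and V\"ah\"akangas \cite{dv} implemented it, by
means of Whitney cubes and an exceptional set, for plump open sets whose
boundary has large lower Assouad dimension. The volume bound that we use is the
one defining the upper Assouad codimension, and its relation to thickness is
known \cite{kalv,lehr17}. The substitution of a power of $|u|$ is a standard
device, compare \cite[Sec.~4]{lehr14}, and working on $\R^d\setminus D$ rather
than on an auxiliary domain is not new either, see e.g.\ \cite[Sec.~3]{hara}.
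What we add is the observation that, for a weighted $L^1$-inequality and with
averages over a tubular neighborhood of $D$, Dyda's idea takes one application
of Tonelli's theorem and requires neither a decomposition nor plumpness.

Finally, in Section~\ref{sec-general} we show that Poincar\'e's inequality, which
is a hypothesis of the main theorem of \cite{ehr}, need not be assumed.

\section{Notation}

\noindent Let $d\ge1$. The open ball in $\R^d$ with center $\x$ and radius $r$ is
$B(\x,r)$, the Lebesgue measure of a set $A$ is $|A|$, and $\dist_F(\x)$ is the
distance from $\x$ to a set $F$. We put $\omega:=|B(0,1)|$. The unit sphere then
has surface measure $d\,\omega$, where for $d=1$ counting measure is meant.
Functions may be real or complex valued. The value of the constant $c>0$ is
allowed to vary between formulas.

\begin{definition}
Let $\Lambda\subset\R^d$ be open, $E\subset\overline\Lambda$ closed and
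$p\in{]1,\infty[}$. The set $C_E^\infty(\Lambda)$ consists of the restrictions to
$\Lambda$ of those functions in $C_0^\infty(\R^d)$ whose support does not meet
$E$. Its closure in $W^{1,p}(\Lambda)$ is denoted by $W^{1,p}_E(\Lambda)$.
\end{definition}

\section{Main results}

\noindent The theorem to be proved is \cite[Thm.~3.1]{ehr}. Thickness is
recalled in Definition~\ref{d-thick} below.

\begin{theorem}[Egert, Haller-Dintelmann, Rehberg]\label{t-hardy}
Consider a bounded domain $\Omega\subset\R^d$, a closed set
$D\subset\partial\Omega$ and an exponent $p\in{]1,\infty[}$ with the following
properties.
\begin{enumerate}
\item[(i)] For some $l\in{]d-p,d]}$ the set $D$ is $l$-thick.
\item[(ii)] The map $u\mapsto\|\nabla u\|_{L^p(\Omega)}$ is an equivalent norm on
$W^{1,p}_D(\Omega)$.
\item[(iii)] A bounded linear extension operator
$\mathfrak E:W^{1,p}_D(\Omega)\to W^{1,p}_D(\R^d)$ exists.
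\end{enumerate}
Then, for some $c>0$,
\begin{align}\label{e-hardy}
 \int_\Omega \left| \frac{u}{\dist_D} \right|^p \; \dd \x \le c
 \int_\Omega |\nabla u|^p \; \dd \x, \qquad u\in W^{1,p}_D(\Omega).
\end{align}
\end{theorem}

In \cite[Prop.~7.5]{ehr} condition (ii) is verified by potential theory,
provided $\Omega$ is locally a $W^{1,p}$-extension domain around
$\overline{\partial\Omega\setminus D}$. It turns out that no further assumption
is needed.

\begin{theorem}\label{t-general}
In Theorem~\ref{t-hardy}, conditions \textup{(i)} and \textup{(iii)} imply
\textup{(ii)}. Hence they suffice for \eqref{e-hardy}.
\end{theorem}

Sections~\ref{sec-prelim} and \ref{sec-proof} contain the complete proof of
Theorem~\ref{t-hardy}. It does not depend on Theorem~\ref{t-general}, which is
proved in Section~\ref{sec-general}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Neighborhoods of thick sets}

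Let $l>0$. The centered Hausdorff content $\mathcal H_l^\infty(F)$ of
$F\subset\R^d$ is the infimum of $\sum_j r_j^l$ over all finite or countable
coverings of $F$ by balls $B(\z_j,r_j)$ with $\z_j\in F$.

\begin{definition}\label{d-thick}
Given $l>0$, a compact set $D\ne\emptyset$ is \emph{$l$-thick}, with constants
$R,\gamma>0$, if
\[
 \mathcal H^\infty_l(D\cap B(\z,r))\ge\gamma\, r^l,
 \qquad \z\in D,\ r\in{]0,R]}.
\]
\end{definition}

The proof of Theorem~\ref{t-hardy} uses this property only through the following
consequence.

\begin{lemma}\label{l-volume}
Let $D$ be $l$-thick with constants $R,\gamma$. If $\z\in D$, $r\in{]0,R]}$ and
$\eps\in{]0,\frac12]}$, then the set
\[
 A:=\{\y\in B(\z,r):\dist_D(\y)<\eps r\}
\]
has measure $|A|\ge 4^{-l}\gamma\,\omega\,\eps^{d-l}r^d$.
\end{lemma}

\begin{proof}
Take a maximal family of points $\z_1,\dots,\z_n$ in the bounded set
$D\cap B(\z,r/2)$ with mutual distances at least $2\eps r$. By maximality the
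balls $B(\z_j,2\eps r)$ cover this set, so $n(2\eps r)^l\ge\gamma(r/2)^l$. The
balls $B(\z_j,\eps r)$ are disjoint and lie in $A$. Thus
$|A|\ge n\,\omega(\eps r)^d\ge\gamma(4\eps)^{-l}\omega(\eps r)^d$.
\end{proof}

\subsection{Integration along rays}

The second ingredient is a textbook estimate, cf.\ \cite[Lem.~7.16]{gt}. We
include its proof.

\begin{lemma}\label{l-rays}
If $B$ is an open ball of radius $r$, $\x\in\overline B$ and $w\in C^1(\R^d)$,
then
\[
 \int_B|w(\x)-w(\y)|\;\dd\y\le\frac{(2r)^d}{d}
 \int_B\frac{|\nabla w(\y)|}{|\x-\y|^{d-1}}\;\dd\y .
\]
\end{lemma}

\begin{proof}
For a unit vector $\theta$, the numbers $s>0$ with $\x+s\theta\in B$ form an
interval $]0,\rho(\theta)[$, where $0\le\rho(\theta)\le2r$. For such $s$,
\[
 |w(\x)-w(\x+s\theta)|\le\int_0^{\rho(\theta)}|\nabla w(\x+t\theta)|\;\dd t .
\]
Multiply by $s^{d-1}$ and integrate over $s\in{]0,\rho(\theta)[}$ and over
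$\theta$. This gives the claim, written in polar coordinates around $\x$.
\end{proof}

\section{Proof of Theorem~\ref{t-hardy}}\label{sec-proof}

\noindent Let $R,\gamma$ be thickness constants of $D$, and abbreviate
\[
 \delta:=\dist_D,\qquad N:=\{\x\in\R^d:0<\delta(\x)<R\}.
\]
The theorem will follow from a weighted $L^1$-inequality in which $\Omega$ does
not appear.

\begin{proposition}\label{p-L1}
Let $p>1$ and let $D$ be $l$-thick with $l>d-p$. There is a constant $c$,
depending only on $d,p,l,\gamma$, such that
\[
 \int_N\frac{w}{\delta^p}\;\dd\x\le c\int_N\frac{|\nabla w|}{\delta^{p-1}}\;\dd\x
\]
for every non-negative $w\in C^1(\R^d)$ with compact support in
$\R^d\setminus D$.
\end{proposition}

\begin{proof}
Denote the integrals on the left and on the right by $I$ and $J$. Both are
finite by the assumption on the support. Let $\eps\in{]0,\frac12]}$. All
constants below depend only on $d,p,l,\gamma$, and in particular not on $\eps$.

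\medskip\noindent\textbf{Step 1: Averaging.}
Fix $\x\in N$, put $r:=\delta(\x)$ and choose $\z\in D$ with $|\x-\z|=r$. Let
$B:=B(\z,r)$ and let $A\subset B$ be the set from Lemma~\ref{l-volume}.
Integrating $w(\x)\le w(\y)+|w(\x)-w(\y)|$ over $\y\in A$, we obtain from
Lemmas~\ref{l-volume} and \ref{l-rays} that
\begin{align}\label{e-average}
 \eps^{d-l}r^d\,w(\x)\le c\int_A w(\y)\;\dd\y
 +c\,r^d\int_B\frac{|\nabla w(\y)|}{|\x-\y|^{d-1}}\;\dd\y .
\end{align}
Every $\y\in B$ satisfies $|\x-\y|<2r$ and $\delta(\y)<r$, and every $\y\in A$
even satisfies $\delta(\y)/\eps<r$. Hence $B\subset N\cup D$ and
\[
 |\x-\y|+\delta(\y)/\eps<3r\quad(\y\in A),\qquad
 |\x-\y|+\delta(\y)<3r\quad(\y\in B).
\]
We divide \eqref{e-average} by $r^{d+p}$ and insert these lower bounds for $r$.
As $w$ and $\nabla w$ vanish on $D$, the result is
\begin{align}\label{e-pointwise}
 \eps^{d-l}\frac{w(\x)}{\delta(\x)^p}\le c\int_N
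 \bigg(\frac{w(\y)}{(|\x-\y|+\delta(\y)/\eps)^{p+1}}
 +\frac{|\nabla w(\y)|}{(|\x-\y|+\delta(\y))^{p}}\bigg)
 \frac{\dd\y}{|\x-\y|^{d-1}} .
\end{align}

\medskip\noindent\textbf{Step 2: Absorption.}
For $s,t>0$ polar coordinates give
\[
 \int_{\R^d}\frac{1}{(|\x-\y|+t)^{s+1}}\,\frac{\dd\x}{|\x-\y|^{d-1}}
 =d\,\omega\int_0^\infty\frac{\dd\rho}{(\rho+t)^{s+1}}
 =\frac{d\,\omega}{s\,t^{s}} .
\]
Integrate \eqref{e-pointwise} over $\x\in N$ and exchange the integrals by
Tonelli's theorem. The last formula, with $(s,t)=(p,\delta(\y)/\eps)$ for the
first term and $(s,t)=(p-1,\delta(\y))$ for the second, yields
\[
 \eps^{d-l}I\le c_0\,\eps^p I+c_0J,\qquad c_0=c_0(d,p,l,\gamma).
\]
Since $p>d-l$, we can fix $\eps$ so small that $c_0\eps^p\le\frac12\eps^{d-l}$.
Then $I\le2c_0\eps^{l-d}J$.
\end{proof}

We can now finish the proof of Theorem~\ref{t-hardy}. Let
$v\in C_D^\infty(\R^d)$. Because $p>1$, the function $w:=|v|^p$ is of class $C^1$
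with $|\nabla w|\le p|v|^{p-1}|\nabla v|$. By Proposition~\ref{p-L1} and
H\"older's inequality,
\[
 \int_N\Big|\frac v\delta\Big|^p\;\dd\x
 \le c\int_N\Big|\frac v\delta\Big|^{p-1}|\nabla v|\;\dd\x
 \le c\,\bigg(\int_N\Big|\frac v\delta\Big|^p\;\dd\x\bigg)^{1-1/p}
 \|\nabla v\|_{L^p(N)} .
\]
The left-hand side is finite, so
$\|v/\delta\|_{L^p(N)}\le c\|\nabla v\|_{L^p(N)}$. Outside $N\cup D$ we have
$\delta\ge R$, and therefore
\begin{align}\label{e-wholespace}
 \int_{\R^d\setminus D}\Big|\frac v\delta\Big|^p\;\dd\x
 \le c\int_{\R^d}|\nabla v|^p\;\dd\x+R^{-p}\int_{\R^d}|v|^p\;\dd\x .
\end{align}
By density and Fatou's lemma, \eqref{e-wholespace} holds for all
$v\in W^{1,p}_D(\R^d)$. Given $u\in W^{1,p}_D(\Omega)$, we take $v=\mathfrak Eu$.
Since $\Omega\subset\R^d\setminus D$, condition (iii) gives
\begin{align}\label{e-inhom}
 \int_\Omega\Big|\frac u\delta\Big|^p\;\dd\x
 \le c\,\|\mathfrak Eu\|_{W^{1,p}(\R^d)}^p\le c\,\|u\|_{W^{1,p}(\Omega)}^p .
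\end{align}
By (ii) the right-hand side is at most $c\|\nabla u\|^p_{L^p(\Omega)}$, which
proves \eqref{e-hardy}. \hfill$\square$

\begin{remark}
The argument covers sets $D$ of positive Lebesgue measure, and it does not
distinguish between $p\le d$ and $p>d$. No measurable choice of the nearest
point $\z$ is required, because $\z$ no longer occurs in \eqref{e-pointwise}.
\end{remark}

\section{A generalization}\label{sec-general}

\noindent Condition (ii) entered only in the last line of the proof. In
particular, \eqref{e-inhom} is a consequence of (i) and (iii), and we shall use
it to prove Theorem~\ref{t-general}. In this section we rely on two classical
facts, see e.g.\ \cite{adams}. By Sobolev's theorem $W^{1,p}(\R^d)$ embeds
continuously into $L^q(\R^d)$ if $p\le q<\infty$ and
$\frac1q\ge\frac1p-\frac1d$. By Rellich's theorem $W^{1,p}(B)$ embeds compactly
into $L^p(B)$ for every ball $B$.

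The point is to exclude constant functions. The idea of deducing a lower volume
bound from a Sobolev embedding, used in the next proof, is taken from
Haj\l{}asz, Koskela and Tuominen \cite{hkt}.

\begin{lemma}\label{l-constants}
Under conditions \textup{(i)} and \textup{(iii)} of Theorem~\ref{t-hardy}, the
constant function $1$ does not belong to $W^{1,p}_D(\Omega)$.
\end{lemma}

\begin{proof}
Suppose that it does. Multiplication by $\varphi\in C_0^\infty(\R^d)$ is bounded
on $W^{1,p}(\Omega)$ and preserves $C_D^\infty(\Omega)$, so
$\varphi|_\Omega\in W^{1,p}_D(\Omega)$ for every such $\varphi$. As $l>0$ and
$l>d-p$, we can choose $s$ with
\[
 \max\{d,p\}<s<p+l .
\]
Define $q$ by $\frac1q=\frac1p-\frac1s$. Condition (iii) and Sobolev's theorem
give
\begin{align}\label{e-sobolev}
 \|\varphi\|_{L^q(\Omega)}^p\le c\,\|\varphi\|_{W^{1,p}(\Omega)}^p,
 \qquad\varphi\in C_0^\infty(\R^d).
\end{align}

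Fix $\psi\in C_0^\infty(B(0,1))$ with $\psi=1$ on $B(0,\frac12)$. For
$\x\in\Omega$ put $V(r):=|\Omega\cap B(\x,r)|$. Testing \eqref{e-sobolev} with
$\varphi=\psi((\,\cdot-\x)/r)$, we find
\begin{align}\label{e-growth}
 V(r/2)^{1-p/s}\le c\,r^{-p}\,V(r),\qquad r\in{]0,1]},
\end{align}
with $c$ independent of $\x$ and $r$. The number $m:=\inf_{0<r\le1}r^{-s}V(r)$ is
positive, since $V$ is non-decreasing, $V(r)=\omega r^d$ for small $r$, and
$s>d$. Inserting $V(r/2)\ge m(r/2)^s$ into \eqref{e-growth} gives
$m^{1-p/s}\le c\,r^{-s}V(r)$ for all $r\in{]0,1]}$, that is,
$m^{1-p/s}\le c\,m$. So $m\ge\kappa$ for some $\kappa>0$ independent of $\x$.
Because $|\Omega\cap B(\x,r)|$ depends continuously on $\x$, we conclude
\[
 |\Omega\cap B(\x,r)|\ge\kappa\, r^s,\qquad \x\in\overline\Omega,\ r\in{]0,1]}.
\]

Now fix $\z\in D$. For $r\in{]0,1]}$ take a maximal family $\z_1,\dots,\z_n$ in
$D\cap B(\z,R)$ with mutual distances at least $2r$. As in Lemma~\ref{l-volume},
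$n(2r)^l\ge\gamma R^l$. The balls $B(\z_j,r)$ are disjoint, they are centered in
$\overline\Omega$, and $\delta<r$ holds on each of them. Hence
\[
 \int_\Omega\delta^{-p}\;\dd\x\ge n\,\kappa\, r^{s-p}
 \ge 2^{-l}\gamma R^l\kappa\,r^{s-p-l}.
\]
The right-hand side tends to infinity as $r\to0$. This contradicts
\eqref{e-inhom} for $u=1$.
\end{proof}

What remains is the usual compactness argument, compare \cite[Prop.~7.1]{ehr}.

\begin{proof}[Proof of Theorem~\ref{t-general}]
If (ii) fails, there are $u_k\in W^{1,p}_D(\Omega)$ with
$\|u_k\|_{L^p(\Omega)}=1$ and $\nabla u_k\to0$ in $L^p(\Omega)$. By (iii) the
extensions $\mathfrak Eu_k$ are bounded in $W^{1,p}(\R^d)$. Rellich's theorem on
a ball containing $\Omega$ provides a subsequence of $\{u_k\}_k$ that converges
in $L^p(\Omega)$, and thus in $W^{1,p}_D(\Omega)$. Its limit $u$ satisfies
$\|u\|_{L^p(\Omega)}=1$ and $\nabla u=0$. Since $\Omega$ is connected, $u$ is a
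non-zero constant, which Lemma~\ref{l-constants} excludes.
\end{proof}

\end{document}
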